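# The two dimensional Bose condensate at all length scales: $n!$ bounds and the infrared fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the loop expansion of a weakly interacting Bose gas in the plane at zero temperature, with coupling $\lambda$ and density $\rho$. Cenatiempo and Giuliani obtained $n!$ bounds for this system up to lengths of order $(\lambda^3\rho)^{-1/2}$, and questioned the accepted picture beyond that scale. We remove the restriction on the length. Every order of the ground state energy, of the condensate fraction and of the Schwinger functions has a thermodynamic limit and satisfies an $n!$ bound, with expansion parameter $\lambda(1+|\log\lambda\rho|)$. We also determine the infrared behavior at all orders, with $n!$ bounds on the corrections. The transverse propagator has a phonon singularity with the thermodynamic speed of sound, and the longitudinal one diverges like the inverse momentum, with an explicit coefficient. The inverse propagator therefore approaches the fixed point proposed by Pistolesi, Castellani, Di Castro and Strinati, without anomaly. The results are order by order: we do not sum the series.

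## 1 Introduction and main results

Cold atoms confined to a plane provide a clean realization of the two dimensional Bose gas. At zero temperature its description starts from Bogoliubov's approximation, and the first task of the theory is to decide whether the corrections are small. This is delicate, because the Feynman graphs built on Bogoliubov's propagator are infrared divergent.

Gavoret and Nozières [GN] argued that the propagator nevertheless keeps a phonon singularity. Nepomnyashchii and Nepomnyashchii [NN] found that the anomalous self-energy vanishes at zero momentum. Popov and Seredniakov [PS] explained both facts with density and phase variables, in which individual graphs are free of infrared divergences. Pistolesi, Castellani, Di Castro and Strinati [PCDS] recovered this picture from the renormalization group and Ward identities. In two dimensions their argument assumes that the flow reaches a non-trivial fixed point; see also [Du]. These works do not bound the generic order of the expansion.

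Such bounds were first obtained by Benfatto [Be] in three dimensions, where the $n$-th order grows at most like $n!$. Cenatiempo and Giuliani [CG] treated two dimensions. There two running couplings are relevant and become of order one at the energy $\lambda^2\rho$, that is, at the length $(\lambda^3\rho)^{-1/2}$. The $n!$ bounds of [CG] stop at this scale. The same paper shows that a momentum cutoff adds non-vanishing terms to the local Ward identities, and concludes that the fixed point of [PCDS] should be reconsidered.

Other results address different aspects of the problem. The first correction to Bogoliubov's energy in the plane was computed in [MC, Pa], and the second order asymptotics of the dilute energy is proved in [FGJMO]. For a confined gas in the mean-field limit, expansions to every order are proved in [BPS]. In three dimensions, the first correction to the phonon velocity is analyzed in [DP], and a proof of condensation for dilute hard spheres has recently appeared [OA]. To our knowledge, no bounds at all orders are available in two dimensions beyond the scale of [CG].

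In this paper we prove $n!$ bounds at all scales and we identify the infrared singularities at every order. The form of these singularities was predicted in [GN, PS, PCDS, Du]. Our contribution is the proof, starting from the $N$-body Hamiltonian, with bounds uniform in the momentum.

We use the collective variables of Bogoliubov and Zubarev [BZ], which are related to the Cole–Hopf transformation in the same way as in the theory of directed polymers [Ka]. In these variables the Hamiltonian has a single cubic vertex, and the lines joining two such vertices are bounded in momentum space. The difficulty moves to the ultraviolet, where the vertex carries two derivatives and the bounds must be uniform in the ratio between the healing length and the range of the potential. We solve it by combining causality, a parity cancellation and Hölder's inequality over spanning trees. This use of Hölder's inequality is a special case of the Brascamp–Lieb inequalities on a matroid polytope [Ba].

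The model and the results are stated below. Section 2 derives the Feynman rules, Section 3 proves the $n!$ bounds, and Section 4 treats the Ward identities and the infrared behavior. The appendices contain the thermodynamic limit and some lowest order computations.

### 1.A The model

We consider $N$ bosons on a two dimensional torus of side $L$, with density $\rho=N/L^2$ and Hamiltonian
$$H=-\sum_i\Delta_i+\lambda\sum_{i<j}v_L(x_i-x_j).$$
Here $v_L$ is the periodization of a radial Schwartz function $v$ with $\hat v\ge0$ and $\hat v(0)=1$. We denote by $\mathcal E$ the ground state energy per unit area and by $\langle\cdot\rangle$ the ground state expectation.

Let $\bar a=L^{-2}\int a(x)dx$, so that the condensate density is $\rho_0=\langle\bar a^*\bar a\rangle$. Following [GA], we use fields that conserve the particle number:
$$\phi^-(x)=\rho_0^{-1}\,\bar a^*a(x),\qquad \phi^+(x)=\phi^-(x)^*,\qquad \phi^0(x)=\rho^{-1}a^*(x)a(x).$$
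The fields $\phi^\pm$ have mean one and play the role of $a^*/\sqrt{\rho_0}$ and $a/\sqrt{\rho_0}$ in the formalism with broken symmetry. The Schwinger functions are the expectations $\langle\mathrm T\,\phi^{\sigma_1}(f_1)\cdots\phi^{\sigma_s}(f_s)\rangle$. The fields evolve in imaginary time, are time ordered, and are smeared with $f_i\in C_c^\infty(\mathbb R^3)$.

At fixed $N$ and $L$ all these quantities are analytic near $\lambda=0$, and their Taylor coefficients are Laurent polynomials in $\rho$. The *loop expansion* is obtained by setting
$$g=\lambda\rho$$
and collecting powers of $\lambda$ at fixed $g$. Each coefficient is a series in $g$ that converges for small $g>0$ and extends analytically to all $g>0$ (Section 2.A). The first terms are those of Bogoliubov's theory. Unlike [CG], we fix $\rho$ rather than $\rho_0$, and we make no $c$-number substitution. We write
$$\mathcal E=\sum_{n\ge0}\lambda^{n-1}\mathcal E_n(g),\qquad \kappa:=\lambda^{-1}\partial_\rho^2\mathcal E=\sum_{n\ge0}\lambda^n\mathcal E_n''(g)=1+O(\lambda).$$

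We assume $0<g\le1$ and set
$$\Lambda=1+|\log g|,\qquad \varepsilon=\lambda\Lambda .$$
In the regime of [CG], where $\lambda\to0$ at fixed density, $\varepsilon$ is of order $\lambda|\log\lambda|$.

In correlation functions we use *healing units*: lengths are measured in units of $g^{-1/2}$ and times in units of $g^{-1}$. We write $\mathbf p=(\omega,k)$, $|\mathbf p|^2=\omega^2+k^2$, and $F(\mathbf x)=(2\pi)^{-3}\int d\mathbf p\,e^{-i\mathbf p\cdot\mathbf x}\hat F(\mathbf p)$.

### 1.B The results

For a formal series $F=\sum_n\lambda^nF_n$ and a positive quantity $\varphi$, we write
$$F\prec\varphi\qquad\text{if}\qquad |F_n|\le C^{n+1}\,n!\,\Lambda^n\,\varphi\quad\text{for all }n\ge0 .$$
Constants $C,c$ depend only on $v$ and on the number of fields. In particular they do not depend on $g$ or on the momenta.

**Theorem 1.** *Every coefficient of the loop expansions of $\mathcal E$, of $\rho_0/\rho$ and of the Schwinger functions converges as $L\to\infty$. The limits satisfy*
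$$\lambda\mathcal E\prec g,\qquad \kappa\prec1,\qquad \rho_0/\rho\prec1,$$
$$\langle\mathrm T\,\phi^{\sigma_1}(f_1)\cdots\phi^{\sigma_s}(f_s)\rangle\prec\prod_{i=1}^s\big(\|\hat f_i\|_1+\|\hat f_i\|_\infty\big).$$

The last bound is unchanged when the $f_i$ are translated separately, so it holds at arbitrarily large distances. We have not optimized the power of $g$ in the bound on $\mathcal E$. The factor $\Lambda$ is already needed in $\kappa$ at first order (Appendix B).

For $\sigma,\sigma'=\pm$, let $\lambda G_{\sigma\sigma'}(\mathbf p)$ be the Fourier transform of the truncated function $\langle\mathrm T\phi^\sigma(\mathbf x);\phi^{\sigma'}(\mathbf 0)\rangle$ in infinite volume. The longitudinal and transverse components are defined by $\phi^\pm=(\phi^l\pm i\phi^t)/\sqrt2$.

**Theorem 2.** *Let $\|\mathbf p\|^2=\omega^2+2\kappa k^2$. For $0<|\mathbf p|\le1$,*
$$G_{tt}-\frac{2\kappa}{\|\mathbf p\|^2}\prec\frac1{|\mathbf p|},\qquad G_{lt},\,G_{tl}\prec\frac1{|\mathbf p|},\qquad G_{ll}-\frac{\lambda\kappa}{16\,\|\mathbf p\|}\prec\log\frac2{|\mathbf p|}.$$

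In the original units, with $c_s^2=2\rho\,\partial^2_\rho\mathcal E$, the leading terms of the transverse and longitudinal propagators of $\sqrt{\rho_0}\,\phi$ are thus
$$\frac{2\rho_0\,\partial_\rho^2\mathcal E}{\omega^2+c_s^2k^2}\qquad\text{and}\qquad \frac{\rho_0}{\rho}\,\frac{\partial_\rho^2\mathcal E}{16\sqrt{\omega^2+c_s^2k^2}} .$$
No order of the expansion produces a stronger singularity.

The renormalization group of [PCDS, CG] follows the inverse propagator. To describe it, let $G^{[n]}$ be the $2\times2$ matrix $G$ summed up to order $\lambda^n$, and set
$$\theta=\frac{\lambda}{16\sqrt{\omega^2+2k^2}},\qquad \delta=\varepsilon(1+|\log\lambda|)+|\mathbf p|^2 .$$

**Corollary 3.** *There is $c>0$ such that, if $\mathbf p\ne\mathbf 0$, $\delta\le c$ and $1\le n\le c/\varepsilon$, then $\Gamma=(G^{[n]})^{-1}$ exists and*
$$\Gamma_{ll}=Z\,(1+O(\delta)),\qquad \Gamma_{tt}=Ak^2+B\omega^2+O(\delta|\mathbf p|^2),$$
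$$\Gamma_{lt}=-E\,(\omega+O(\delta|\mathbf p|)),\qquad \Gamma_{tl}=E\,(\omega+O(\delta|\mathbf p|)),$$
*uniformly in $n$ and $\mathbf p$, where*
$$Z=\frac2{1+2\theta},\qquad E=\frac1{1+2\theta},\qquad A=1,\qquad B=\frac{\theta}{1+2\theta}.\tag{1.1}$$

The threshold of [CG] corresponds to $\theta$ of order one, and the corollary holds on both sides of it. For $|\mathbf p|\ll\lambda$, the functions $Z$ and $E$ vanish linearly in $\mathbf p$, while $A$ and $B$ have finite limits. This is the behavior at the fixed point of [PCDS].

## 2 The loop expansion in collective variables

### 2.A The representation

Let $\eta=\rho^{-1}\sum_i\delta_{x_i}-1$. We consider wave functions $F[\eta]$, with $F$ a polynomial with smooth kernels. Let $h(x)=\rho^{-1}\delta/\delta\eta(x)$, projected on the non-zero Fourier modes. By the chain rule, $H$ acts on $F$ as
$$\rho\int\Big[-\eta\,\Delta h-|\nabla h|^2-\eta\,|\nabla h|^2+\frac g2\,\eta\,(v_L*\eta)\Big]+\frac{\lambda\rho^2L^2}2-\frac{\lambda Nv_L(0)}2 ,\tag{2.1}$$
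with the operators $h$ on the right. The operator $a^*(y)a(x)$ moves a particle from $y$ to $x$, so it acts as $\rho\,\Psi^+(y)\Psi^-(x)$, where
$$\Psi^-=e^{h},\qquad \Psi^+=(1+\eta)e^{-h}.$$
We also set $\Psi^0=1+\eta$. These formulas only say that acting on $F$ and then substituting $\eta$ reproduces the action on the wave function. They do not require the modes of $\eta$ to be independent. With a bar denoting the spatial average,
$$\frac{\rho_0}\rho=\langle\overline{\Psi^+}\;\overline{\Psi^-}\rangle,\qquad \phi^-=\frac\rho{\rho_0}\overline{\Psi^+}\,\Psi^-,\qquad \phi^+=\frac\rho{\rho_0}\Psi^+\,\overline{\Psi^-},\qquad\phi^0=\Psi^0.\tag{2.2}$$

At fixed $N,L$ the potential is bounded and the free Hamiltonian has a gap. Hence ground state expectations, together with their Taylor coefficients in $\lambda$, are the limits as $T\to\infty$ of
$$\frac{(1,\,e^{-(T-t_1)H}O_1e^{-(t_1-t_2)H}\cdots O_s\,e^{-(t_s+T)H}\,1)}{(1,e^{-2TH}1)}.$$
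The scalar product with $1$ is computed by continuing the free evolution to infinite time and setting $\eta=0$. Indeed, the first term of (2.1) generates the heat flow on the kernels and the next two lower the degree, so every polynomial relaxes to a constant. This constant is the mean of the wave function.

We expand in Dyson series around the first term of (2.1). Each order in $g$ has finitely many terms. They are given by Wick's rule with a single contraction: an $h$ at time $t$ and an $\eta$ at time $0$ give $\rho^{-1}1_{t>0}\,e^{-k^2t}$, for $k\ne0$. The denominator cancels the vacuum components. The limit $T\to\infty$ exists graph by graph, because $|k|\ge2\pi/L$. Each graph is a monomial in $\rho$.

Next we sum the chains of quadratic vertices. Writing $w(k)=g\hat v(k)$, this geometric series converges for small $g$ and gives the covariance $\rho^{-1}K$. In the basis $(h,\eta)$,
$$K=M^{-1}=\frac1D\begin{pmatrix}-w&i\omega+k^2\\-i\omega+k^2&2k^2\end{pmatrix},\qquad M=\begin{pmatrix}-2k^2&i\omega+k^2\\-i\omega+k^2&w\end{pmatrix},\tag{2.3}$$
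where $D=\omega^2+\Omega^2$ and $\Omega^2=k^4+2wk^2$. The closed chains contribute $\frac1{2L^2}\sum_{k\neq0}(\Omega-k^2)$ to $\mathcal E$.

We are left with graphs made of cubic vertices $\rho\,\eta\,u\cdot u$, where $u=\nabla h$, and of *sources* $\Psi^\sigma$. A graph with $I$ lines and $V$ cubic vertices carries the factor $\rho^{-n}=(\lambda/g)^n$, with $n=I-V$. The graphs with a given $n$ therefore form the $n$-th order of the loop expansion. At fixed $L$ their lines are analytic in $g$ near $[0,\infty)$. Their sums converge locally uniformly there, by the estimates of Appendix A, which at fixed $L$ persist for small $\operatorname{Im}g$. This proves the analyticity claimed in Section 1.A.

From now on we use healing units. The rules keep their form, with $\rho^{-1}$ replaced by $\lambda$ and with
$$w(k)=\hat v(\sqrt g\,k).$$
Uniformly in $0<g\le1$ we have $k^2+w\ge c(1+k^2)$, and so $D\ge c|\mathbf p|^2$.

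### 2.B Causality and admissible graphs

We distinguish four types of lines: $U=K_{hh}$, $P=K_{\eta\eta}$, and the two terms of $K_{h\eta}=R+Q$, where
$$R=\frac1{-i\omega+k^2+w},\qquad Q=\frac{w\,(i\omega-k^2)}{D\,(-i\omega+k^2+w)}.\tag{2.4}$$
The line $R$ is retarded: it vanishes unless its $h$ end is strictly later than its $\eta$ end. The lines $U$ and $Q$ contain a factor $w$, and we call them *damped*. A graph is *admissible* if:

- **(A1)** its undamped lines form a forest;
- **(A2)** no line is a bridge that cuts off a part without sources or external legs.

**Lemma 4.** *Non-admissible graphs vanish. The total combinatorial weight of the graphs of order $n$ is at most $C^{n+1}n!$, and they have at most $3n$ lines.*

*Proof.* A bridge as in (A2) has $k=0$, which is excluded.

Consider a cycle of $j$ undamped lines. Each of them has at least one $\eta$ end, and each of the $j$ vertices has at most one $\eta$ leg. So all the lines are of type $R$, and each vertex receives exactly one $\eta$ end. Time then increases strictly around the cycle, and the graph vanishes.

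If the sources have $J$ legs in all, then $2I=3V+J$, so $V+J=2n$ and $I=n+V\le3n$. The pairings, divided by $V!$, number at most $2^II!/V!\le4^In!$. Vector indices and line types give a factor $C^I$. The coefficients of the exponentials in the sources are summable. ∎

The same count gives the weight $C^\ell\ell!$ for the $\ell$-loop graphs without sources that have zero or two external legs.

**Lemma 5.** *As $L\to\infty$, each admissible graph converges to the corresponding momentum integral, unless an averaged source $\overline{\Psi^\pm}$ is connected to another source. In that case it tends to zero. Convergence also holds for vacuum graphs and for graphs with two external legs at zero momentum, with bounds locally uniform in $g$.*

The proof is in Appendix A. Let $\zeta_\sigma=\langle\Psi^\sigma\rangle=1+O(\lambda)$ be the sum of the infinite volume graphs with one source. By (2.2) and Lemma 5, in the limit
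$$\frac{\rho_0}\rho=\zeta_+\zeta_-,\qquad \Big\langle\mathrm T\prod_i\phi^{\sigma_i}(f_i)\Big\rangle=\Big\langle\mathrm T\prod_i\frac{\Psi^{\sigma_i}(f_i)}{\zeta_{\sigma_i}}\Big\rangle .\tag{2.5}$$

We shall manipulate such series freely. The relation $\prec$ is preserved by sums and products. It is also preserved when a series $F\prec1$ with $F_0=0$ is substituted into a function analytic at the origin. This follows because $n_1!\cdots n_j!$, summed over all compositions of $n$ into positive parts, is at most $2^nn!$.

## 3 Bounds at all orders

### 3.A Dimensional bounds on the lines

We assign the dimensions $[h]=0$, $[u]=1$, $[\eta]=2$. The legs of a cubic vertex have total dimension $4$, and those of a source have total dimension at most $2$. For a line $e$, let $m_e=1$ if it is of type $P$ or $Q$, and $m_e=0$ otherwise. Define
$$d_e=4+2m_e-(\text{sum of the dimensions of its two ends}).\tag{3.1}$$

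| type | ends | $d_e$ |
|---|---|---|
| $U$ | $hh,\ hu,\ uu$ | $4,\ 3,\ 2$ |
| $Q$ | $h\eta,\ u\eta$ | $4,\ 3$ |
| $R$ | $h\eta,\ u\eta$ | $2,\ 1$ |
| $P$ | $\eta\eta$ | $2$ |

Let $\nu_e\in\{0,1,2\}$ be the number of undifferentiated $h$ ends of $e$. Such ends occur only at sources. Put
$$\langle\mathbf p\rangle=(1+\omega^2+k^4)^{1/4},\qquad \bar w(k)=(1+\sqrt g|k|)^{-6},$$
so that $|w|+|\nabla w|\le C\bar w$. Set $\beta_e=\langle\mathbf p\rangle^{-d_e}$ for undamped lines and $\beta_e=\bar w\langle\mathbf p\rangle^{-d_e}$ for damped ones.

By (2.3) and (2.4), the value $K_e$ of a line, including the gradients at its ends, satisfies
$$|K_e|\le C\beta_e\quad\text{if }\nu_e=0\text{ or }|\mathbf p|>2,\qquad |K_e|\le C|\mathbf p|^{-\nu_e}\quad\text{if }|\mathbf p|\le2 .\tag{3.2}$$
For $\nu_e=0$ we also have
$$|\nabla_{\mathbf p}K_e|\le C(1+|\mathbf p|^{-1})\beta_e,\qquad\text{and}\qquad|\nabla_{\mathbf p}K_e|\le C\langle\mathbf p\rangle^{-2}\ \text{ for type }R.\tag{3.3}$$

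We call a line *regular* if $\nu_e=0$ or if it is restricted to $|\mathbf p|>2$. Regular lines are bounded. Regular damped lines are also integrable, being $O(\bar w\,(1+k^2)\langle\mathbf p\rangle^{-4})$. Under (A1), a connected graph has a spanning tree $T_0$ that contains all its undamped lines. Taking the momenta outside $T_0$ as loop variables, we see that a graph with regular lines converges absolutely. We may therefore integrate in any order.

### 3.B The ultraviolet integration

The *external legs* of a subgraph $S$ are the legs of its vertices that do not belong to lines of $S$. We write $\ell(S)$ for its number of loops.

**Proposition 6.** *Consider a connected graph with $I$ regular lines and $\ell$ loops, possibly with external legs. Assume (A1), and assume that every connected subgraph without sources has at least two external legs.*

*(a) Suppose that the external $\eta$ legs of cubic vertices carry momenta $|k|\le2$. Then the value of the graph is bounded by $C^{I+1}\Lambda^\ell$, uniformly in all external momenta.*

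*(b) Suppose that the graph has no sources, no bridges and exactly two external legs, with momentum $|\mathbf p|\le2$. Then its value is Lipschitz in $\mathbf p$, with constant $C^{I+1}\Lambda^\ell$.*

*Proof.* **Step 1: Hölder's inequality.** Consider any connected graph satisfying (A1), with exponents $0\le d_e\le4$ such that $d_e\ge2$ on damped lines. Suppose that
$$\deg S:=4\ell(S)-\sum_{e\in S}d_e\le0\tag{3.4}$$
for every connected bridgeless subgraph $S$. We claim that
$$\int\prod_e\beta_e\le (C\Lambda)^\ell,\tag{3.5}$$
where the integral is over the loop momenta.

Since $d_e\ge0$, condition (3.4) extends to all sets $S$ of lines. So the vector $z_e=1-d_e/4$ is non-negative and satisfies $\sum_{e\in S}z_e\le|S|-\ell(S)$ for all $S$. By Edmonds' theorem [Ed], these inequalities describe the convex hull of the indicator vectors of forests. Extending each forest to a spanning tree, we obtain a probability distribution on spanning trees under which $e$ lies outside the tree with probability at most $d_e/4$.

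We mix this distribution with $T_0$, giving $T_0$ the weight $\tau=1/(8\Lambda)$. Call the result $\pi$, and let $x_e$ be the probability that $e$ lies outside the tree. Then $\sum_ex_e=\ell$, and
$$x_e\le(1-\tau)\,d_e/4\quad(e\text{ undamped}),\qquad x_e\le d_e/4+\tau\quad(e\text{ damped}).$$
Bound $\beta_e$ by $1$ if $x_e=0$. Otherwise write $\beta_e=\prod_{T\not\ni e}\beta_e^{\pi_T/x_e}$. For each $T$, the momenta of the lines outside $T$ are loop variables with unit Jacobian. Hölder's inequality with exponents $1/\pi_T$ therefore gives
$$\int\prod_e\beta_e\le\prod_T\Big(\prod_{e\notin T}\int\beta_e^{1/x_e}\Big)^{\pi_T}=\prod_{e:\,x_e>0}\Big(\int\beta_e^{1/x_e}\Big)^{x_e}.$$

For an undamped line $d_e/x_e\ge4+4\tau$, so the last integral is at most $C/\tau$. For a damped line $d_e/x_e\ge4/(1+2\tau)\ge4-8\tau\ge3$. Integrating first over $\omega$, we bound its integral by
$$C\int d^2k\,\bar w(k)\,(1+|k|)^{-2+8\tau}\le Cg^{-4\tau}\Lambda\le C\Lambda .$$
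This proves (3.5).

**Step 2: power counting.** For a vertex $y$ of a connected subgraph $S$, let $r(y)$ be $4$ minus the total dimension of the legs of $y$ that belong to lines of $S$. Let $m(S)=\sum_{e\in S}m_e$. By (3.1),
$$\deg S=4-2m(S)-\sum_{y\in S}r(y).\tag{3.6}$$
For a cubic vertex, $r(y)$ is the total dimension of its external legs. For a source, $r(y)\ge2$.

By (A1), $S$ has fewer $R$ lines than vertices. So some vertex $y_*$ is not the $\eta$ end of an $R$ line of $S$. There are two cases.

- If $m(S)\ge1$, then $\deg S\le0$, because $S$ contains a source or has at least two external legs.
- If $m(S)=0$, then $y_*$ has no $\eta$ leg in $S$. Thus $r(y_*)=4$ if it is a source, and $r(y_*)\ge2$ otherwise. If $S$ contains a source, we again get $\deg S\le0$.

The only remaining way to have $\deg S>0$ is that $S$ has no sources, $m(S)=0$, and its external legs are exactly one $\eta$ and one $u$. In this case $\deg S=1$. We call a bridgeless subgraph of this kind a *self-energy*.

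**Step 3: removal of the self-energies.** Let $S$ be a self-energy containing no other, and let $\Sigma(\mathbf p)$ be its value. Every vertex except $y_*$ is the $\eta$ end of an $R$ line. So the $R$ lines form a spanning tree of $S$, and we route $\mathbf p$ along this tree.

By (3.3), a derivative in $\mathbf p$ raises one exponent $d_e$ by one. Then (3.4) holds for $S$ and all its subgraphs, and Step 1 applies. Moreover $\Sigma$ is odd in $k$, because its lines carry an odd total number of gradients. Hence
$$|\nabla_{\mathbf p}\Sigma|\le A_S,\qquad|\Sigma|\le A_S|k|,\qquad A_S=C^{I(S)}\Lambda^{\ell(S)},\tag{3.7}$$
where $I(S)$ is the number of lines of $S$.

We contract $S$ to a vertex with two legs, and we assign the factor $|k|$ to the line attached to its $\eta$ leg. This amounts to giving that leg dimension $3$ in (3.1). The contracted graph keeps all the properties used so far:

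- The new vertex has one $\eta$ leg and total dimension $4$, so Step 2 remains valid.
- All exponents stay in $[0,4]$, and those of damped lines stay at least $2$.
- Property (A1) persists, since an undamped cycle through the new vertex would lift to one through the $R$ tree of $S$.
- The assumption on external legs persists.

We now repeat the procedure. At later stages the derivative may also fall on a contracted vertex along the route of $\mathbf p$. By (3.7) it then removes the factor $|k|$, which again raises one exponent by one. Each stage costs a constant per line removed and a factor $\Lambda$ per loop removed. So (3.7) holds at every stage, with $I(S)$ and $\ell(S)$ counted in the original graph.

When no self-energy is left, Step 1 applies to the whole graph. A factor $|k|$ assigned to an external leg is at most $2$. This proves (a).

**Step 4: proof of (b).** If the graph is itself a self-energy, use (3.7). Otherwise contract all self-energies, route $\mathbf p$ along a path, and differentiate. By (3.3) and (3.7), each term obeys the same bound as the undifferentiated graph, except for a possible factor $|\mathbf q|^{-1}1_{|\mathbf q|\le1}$ on one line of momentum $\mathbf q$. That line is not a bridge. We cut it, apply Step 1 to the remaining connected graph at fixed $\mathbf q$, and integrate $|\mathbf q|^{-1}$ over the unit ball of $\mathbb R^3$.

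This bounds the weak gradient. The value is also continuous in $\mathbf p$, including at $\mathbf p=\mathbf 0$: route $\mathbf p$ along $T_0$ and use dominated convergence. ∎

### 3.C The infrared integration

We now prove Theorem 1. The existence of the limits is Lemma 5, and the bound on $\kappa$ is proved in Section 4.A.

**The energy.** We have $\mathcal E_0=g^2/2$ and $\mathcal E_1=\frac{g^2}2\int\frac{d^2k}{(2\pi)^2}(\Omega-k^2-w)=O(g)$. For $\ell\ge2$, $\mathcal E_\ell$ is $-g^2$ times the sum of the connected vacuum graphs with $\ell$ loops.

Counting legs, such a graph has $V/2$ more $U$ lines than $P$ lines, so it has a $U$ line. By (A2) this line is not a bridge. We cut it and apply Proposition 6(a) to the rest, whose external legs are of type $u$. The cut line has integral at most $C\int w\,d^2k\le C/g$. With Lemma 4 we obtain $\lambda\mathcal E\prec g$.

**Graphs with sources.** We split each line with $\nu_e\ge1$ into a *soft* part, with $|\mathbf q|\le2$, and a regular part. This gives at most $2^I$ terms. We cut the soft lines and call the resulting components *clusters*.

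By admissibility, each cluster satisfies the hypotheses of Proposition 6(a). The product of their values is thus at most $C^{I+1}\Lambda^{\ell}$, uniformly in the momenta. Here $\ell\le n$ is the number of loops of the graph.

It remains to integrate over the soft lines, subject to one conservation law per cluster. Let $\gamma(\mathbf q)=|\mathbf q|^{-1}1_{|\mathbf q|\le2}$. Since $\gamma\in L^1\cap L^2$, its convolution powers satisfy
$$\|\gamma^{*j}\|_\infty\le C^j\qquad(j\ge2).\tag{3.8}$$
There are three kinds of contributions.

- A cluster without sources is attached directly to the sources by $j\ge2$ soft lines, each with $\nu_e=1$. It contributes at most $C^j\gamma^{*j}(\mathbf 0)\le C^{2j}$.
- Any other soft line contributes at most $C\int_{|\mathbf q|\le2}|\mathbf q|^{-\nu_e}\le C'$.
- In a cluster with sources, the conservation law fixes the argument of one $\hat f_i$, which we bound by $\|\hat f_i\|_\infty$. The other test functions give $\|\hat f_i\|_1$.

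Summing with Lemma 4, we obtain $\zeta_\pm\prec1$ and the stated bound for the correlations of the $\Psi^\sigma$. By (2.5), the bounds on $\rho_0/\rho$ and on the Schwinger functions follow. ∎

## 4 Ward identities and infrared behavior

### 4.A The Ward identities

Let $\lambda^{-1}\Pi$ be the sum of the bridgeless graphs with two external legs, no sources and at least one loop. It has components $\Pi^{uu}$, $\Pi^{u\eta}$ and $\Pi^{\eta\eta}$. The $\ell$-loop graphs give the coefficient of $\lambda^\ell$ in $\Pi$. By Proposition 6 and Lemma 4,
$$\Pi(\mathbf 0)\prec1,\qquad \Pi(\mathbf p)-\Pi(\mathbf 0)\prec|\mathbf p|\qquad(|\mathbf p|\le2).\tag{4.1}$$

**Lemma 7.** *$\Pi^{uu}(\mathbf 0)=0$, $\ \Pi^{u\eta}(\mathbf 0)=0$, and $\ 1-\Pi^{\eta\eta}(\mathbf 0)=\kappa$.*

*Proof.* We work at finite $L$. Shift $\eta\to\eta+\alpha$ and $u\to u+b$ in the cubic vertex, with $\alpha$ and $b$ constant. This generates the quadratic vertices $\alpha|u|^2$ and $2\eta\,b\cdot u$. Let $\mathcal F(\alpha,b)$ be the sum, per unit space-time volume, of the connected vacuum graphs with these insertions, closed chains included. Bridges vanish, so the second derivatives of $\mathcal F$ at the origin are the components of $\lambda^{-1}\Pi(\mathbf 0)$.

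The vertex containing $b$ replaces $\partial_t$ by $\partial_t-2b\cdot\nabla$. It therefore multiplies a line with momentum $k$ and time difference $t$ by a phase $e^{2i\,b\cdot k\,t}$. By momentum conservation at the vertices, the product of these phases over a vacuum graph is $1$. So $\mathcal F$ does not depend on $b$, which gives the first two identities.

Now write (2.1) in terms of $\rho\eta$ and $h$. Apart from the two constants, $\rho$ then appears only as the coefficient of $|\nabla h|^2$. So switching on $\alpha$ is the same as replacing $\rho$ by $\rho(1+\alpha)$ at fixed $\lambda$. The constants contribute $\lambda$ to $\partial_\rho^2\mathcal E$, and we get $\kappa=1-\Pi^{\eta\eta}(\mathbf 0)$.

By Lemma 5 the identities pass to the limit $L\to\infty$. The limit commutes with $\partial_g^2$, because the second derivatives converge with locally uniform bounds. ∎

In particular $\kappa\prec1$, which completes the proof of Theorem 1.

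The dressed covariance of $(h,\eta)$ is $\lambda(M-\Pi)^{-1}$, where each external $u$ leg of $\Pi$ supplies a factor $\pm ik$. Denote its $hh$ entry by $-\lambda\mathcal D$. By (4.1) and Lemma 7, the entries of $M-\Pi$ are as follows, with errors in the sense of $\prec$:

- the $hh$ entry is $-2k^2$, up to $|\mathbf p|^3$;
- the off-diagonal entries are $\pm i\omega$, up to $|\mathbf p|^2$;
- the $\eta\eta$ entry is $\kappa$, up to $|\mathbf p|$.

The determinant is thus $-\|\mathbf p\|^2$ up to $|\mathbf p|^3$. Its term of order zero is $-D$, and $D\ge c|\mathbf p|^2$. Inverting, we get
$$\mathcal D(\mathbf p)-\frac\kappa{\|\mathbf p\|^2}\prec\frac1{|\mathbf p|}\qquad(0<|\mathbf p|\le2).\tag{4.2}$$

### 4.B The propagator

We prove Theorem 2. By (2.5), $\lambda\zeta_\sigma\zeta_{\sigma'}G_{\sigma\sigma'}(\mathbf p)$ is the sum of the connected graphs with two sources, through which the momentum $\mathbf p$ flows. Those of order $n+1$ have $n$ loops.

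Removing the sources splits a graph into *pieces*. Each piece keeps its lines to the sources, and a line with both ends at sources is a piece by itself. A piece attached to both sources is a *link*. An end of a link is *thin* if the link meets that source in a single leg, and this leg is of type $h$.

**Bound on a single graph.** We cut the soft lines as in Section 3.C. If the two sources lie in the same cluster, the soft integrals are bounded uniformly in $\mathbf p$.

Otherwise $\mathbf p$ is shared among $r\ge1$ *channels*. A channel is either a soft line between the clusters of the two sources, or a cluster without sources attached to them by $j\ge1$ and $j'\ge1$ soft lines. All remaining soft lines integrate to constants, as before.

A channel of the second kind with momentum $\mathbf q$ has weight $\gamma^{*j}(\mathbf q)\gamma^{*j'}(\mathbf q)$. By (3.2) and (3.8), every channel is therefore bounded by $|\mathbf q|^{-\nu}e^{-|\mathbf q|}$, times a constant per soft line. Here $\nu=\nu_e$ for a single line, and for a cluster $\nu$ is the number of indices among $j,j'$ that equal one. In particular, $\nu=2$ exactly when the channel is a link with two thin ends.

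For $|\mathbf p|\le1$, the convolution of these $r$ functions in $\mathbb R^3$ is at most $C^r$ times
$$\begin{cases}|\mathbf p|^{-\nu}&\text{if }r=1,\\ |\mathbf p|^{-1}&\text{if }r=2\text{ and }\nu_1=\nu_2=2,\\ \log(2/|\mathbf p|)&\text{in all other cases.}\end{cases}\tag{4.3}$$
For $r\le3$ this is a direct computation. For $r\ge4$ it follows from Young's inequality, with four factors in $L^{4/3}$ and the others in $L^1$.

If $r=1$ and $\nu\ge1$, then a line with an $h$ end at a source separates the two sources. The graph then has a single link, and that end is thin.

**The singular graphs.** By (4.3), only three classes of graphs can exceed the logarithmic bound. We sum them using the fact that the derivative of $\Psi^\sigma$ with respect to $h$ is $-\sigma\Psi^\sigma$. If a source meets the links only in thin ends, each end gives a factor $-\sigma$. The remaining pieces at that source add up to $\zeta_\sigma$, which cancels the normalization. The contributions to $G_{\sigma\sigma'}$ are the following.

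1. One link, with two thin ends, gives $-\sigma\sigma'\mathcal D(\mathbf p)$.
2. One link, with exactly one thin end, gives $\sigma X_{\sigma'}+\sigma'Y_\sigma$. Here $X_{\sigma'}$ does not depend on $\sigma$, and $Y_\sigma$ does not depend on $\sigma'$. By (4.3), $X_{\sigma'},Y_\sigma\prec|\mathbf p|^{-1}$.
3. Two links, with four thin and soft ends, give $\frac\lambda2(\chi\mathcal D)*(\chi\mathcal D)$. Here $\chi=1_{|\mathbf q|\le2}$, and the convolution has measure $d\mathbf q/(2\pi)^3$.

In the third term we replace $\mathcal D$ by $\kappa/\|\mathbf q\|^2$. By (4.2), the error is $\prec\log(2/|\mathbf p|)$. Removing $\chi$ then gives an error $\prec1$. After rescaling $k$ by $\sqrt{2\kappa}$, the identity $\int\frac{d\mathbf q}{(2\pi)^3}|\mathbf q|^{-2}|\mathbf p-\mathbf q|^{-2}=\frac1{8|\mathbf p|}$ yields
$$\frac\kappa{\|\cdot\|^2}*\frac\kappa{\|\cdot\|^2}\,(\mathbf p)=\frac{\kappa}{16\|\mathbf p\|}.$$
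Both sides are analytic in $\kappa$ near $1$, so this also holds for the formal series $\kappa$. Summing all other graphs with Lemma 4, we conclude that
$$G_{\sigma\sigma'}+\sigma\sigma'\mathcal D-\sigma X_{\sigma'}-\sigma'Y_\sigma-\frac{\lambda\kappa}{32\|\mathbf p\|}\prec\log\frac2{|\mathbf p|}.\tag{4.4}$$

Finally,
$$G_{ll}=\frac12\sum_{\sigma,\sigma'}G_{\sigma\sigma'},\qquad G_{lt}=\frac1{2i}\sum_{\sigma,\sigma'}\sigma'G_{\sigma\sigma'},\qquad G_{tt}=-\frac12\sum_{\sigma,\sigma'}\sigma\sigma'G_{\sigma\sigma'},$$
and similarly for $G_{tl}$. The terms $\mathcal D$, $X$ and $Y$ cancel in $G_{ll}$, and $\mathcal D$ cancels in $G_{lt}$ and $G_{tl}$. Theorem 2 follows from (4.2) and (4.4). ∎

### 4.C The infrared fixed point

We prove Corollary 3. For $n\le c/\varepsilon$ and $c$ small, $\sum_{j=1}^nC^{j+1}j!\,\varepsilon^j=O(\varepsilon)$. The order zero of $G$ is Bogoliubov's propagator (Appendix B). Theorem 2 therefore gives
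$$G^{[n]}_{tt}=\frac{k^2+2w}D+O\Big(\frac\varepsilon{|\mathbf p|^2}\Big),\qquad G^{[n]}_{lt},\ -G^{[n]}_{tl}=\frac\omega D+O\Big(\frac\varepsilon{|\mathbf p|}\Big),$$
$$G^{[n]}_{ll}=\frac{k^2}D+\theta+O\Big(\varepsilon\theta+\varepsilon\log\frac2{|\mathbf p|}\Big).$$
We have $\log(2/|\mathbf p|)\le C(1+\theta)(1+|\log\lambda|)$, so the last error is $O(\delta(1+\theta))$. Also $w=1+O(|\mathbf p|^2)$ and $D=(\omega^2+2k^2)(1+O(|\mathbf p|^2))$. It follows that
$$\det G^{[n]}=\frac{1+2\theta}D\,(1+O(\delta)).$$
Cramer's rule gives (1.1). For the $tt$ entry we use $k^2+\theta(\omega^2+2k^2)=(1+2\theta)k^2+\theta\omega^2$. ∎

Formula (1.1) accounts for the threshold of [CG]. The expansion of $Z$ in powers of $\lambda$ is a geometric series in $2\theta$. It stops converging at the energy $\lambda^2\rho/8$, in the original units, although the bounds on $G$ are unaffected there.

With $Z_0=2$ the bare value, (1.1) also gives
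$$\frac Z{Z_0}=E,\qquad \frac{1-E}{Z_0}=B .$$
These are the two local Ward identities discussed in [CG, Section 3.C.4], without the correction terms. We do not dispute the computation of those terms, which concerns running constants in a model with an infrared cutoff that breaks gauge invariance. The correction to the second identity is proportional to $\theta$ at one loop. Corollary 3 shows that no such term is present in the inverse propagator, since $\delta\to0$ as $\lambda\to0$ at fixed $\theta$ and $\rho$.

## 5 Conclusions

We have bounded every order of the loop expansion of the two dimensional condensate in infinite volume, with no restriction on the length scale. In particular, the Borel transforms of the series in Theorem 1 converge in a disc of radius $c/\Lambda$. At every order the infrared singularities are those of a phonon whose velocity is fixed by the compressibility, and of the two-phonon term that it induces in the longitudinal channel. The fixed point of [PCDS] follows by inverting the propagator, with no assumption on a flow.

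As in [Be, CG], these are statements about the coefficients of formal series and about their truncations. We have not estimated the difference between a truncated series and the exact ground state in infinite volume. In particular, we prove neither Borel summability nor condensation at fixed $\lambda>0$.

## Appendix A The thermodynamic limit

We prove Lemma 5. Constants may now depend on the graph, on the $f_i$ and, locally uniformly, on $g$. As functions of time and spatial momentum, the lines are
$$U=-\frac w{2\Omega}e^{-\Omega|t|},\qquad P=\frac{k^2}\Omega e^{-\Omega|t|},\qquad R=1_{t>0}\,e^{-(k^2+w)t},$$
$$R+Q=\frac12\Big(\operatorname{sgn}t+\frac{k^2}\Omega\Big)e^{-\Omega|t|}.$$
We have $\Omega\ge c|k|$ and $k^2\le\Omega\le k^2+w$. So each line, with its gradients, is bounded by $C\,\Omega^{1-\nu_e}e^{-\Omega|t|/2}$. For a damped line this bound is multiplied by a rapidly decreasing function of $k$.

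Fix the times of the sources and decompose the graph into pieces, as in Section 4.B. In a piece with cubic vertices, integrate their times along a spanning tree of the piece, together with one line going to a source. The lines used give $C\Omega^{-\nu_e}$, and we bound the others by $C\Omega^{1-\nu_e}$. Each piece $B$, including those made of a single line, then produces at most one singular factor $|k_B|^{-1}$. Here $k_B$ is the momentum of one of its lines ending at a source.

There remains a normalized Riemann sum over the line momenta, subject to conservation at the cubic vertices. By (A2), a piece with cubic vertices has at least two lines to the sources. So the $k_B$ can be taken among the independent variables, and no line has identically zero momentum.

By (A1), all momenta are linear functions of those of the damped lines and of the momenta entering at the sources. The summand is therefore bounded by $\prod_B(1+|k_B|^{-1})$ times a rapidly decreasing function. It is continuous outside a null set. Since $|k|^{-1}$ is locally integrable in $\mathbb R^2$, the Riemann sums converge to the integral.

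For an averaged source, the Fourier transform of the test function is $1_{k=0}$. If this source is alone in its component, the constraint is void. Otherwise it restricts the sum to a proper subspace, of codimension at least two. As $|k|^{-1}$ is locally in $L^{3/2}(\mathbb R^2)$, Hölder's inequality bounds the restricted sum by $O(L^{-2/3})$.

For vacuum graphs, and for graphs with two external legs at zero momentum, we fix the time of one vertex. All $\nu_e$ vanish, and the same argument applies with no singular factors. ∎

## Appendix B Lowest order computations

At order zero, (2.3) gives
$$G_{--}=G_{++}=-\frac wD,\qquad G_{-+}=K_{h\eta}-K_{hh}=\frac{i\omega+k^2+w}D .$$
Hence $G_{ll}=k^2/D$, $G_{tt}=(k^2+2w)/D$ and $G_{lt}=-G_{tl}=\omega/D$. This is Bogoliubov's propagator.

At first order, $\zeta_-=1+\frac\lambda2U(\mathbf 0)$ and $\zeta_+=1+\frac\lambda2U(\mathbf 0)-\lambda Q(\mathbf 0)$, with the lines evaluated at coinciding points. This gives Bogoliubov's depletion:
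$$\frac{\rho_0}\rho=1-\frac\lambda2\int\frac{d^2k}{(2\pi)^2}\Big(\frac{k^2+w}\Omega-1\Big)+O(\lambda^2).$$

The one-loop graphs for $\Pi^{uu}_{ij}(\mathbf 0)$ add up to a multiple of $\int d\mathbf p\,k_ik_j(\Omega^2-\omega^2)/D^2$. The integral over $\omega$ vanishes, in agreement with Lemma 7. The one-loop graph for $\Pi^{\eta\eta}(\mathbf 0)$ gives
$$\kappa=1-\frac\lambda2\int\frac{d^2k}{(2\pi)^2}\frac{w^2k^4}{\Omega^3}+O(\lambda^2).$$
The first order coefficient equals $\mathcal E_1''(g)$, as it should, and it behaves like $-|\log g|/(8\pi)$ as $g\to0$.
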